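\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\la}{{\underline{\alpha}}}
\newcommand{\ua}{{\overline{\alpha}}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Dirichlet heat kernel for unimodal L\'evy processes:\\ a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

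\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp heat kernel estimates of Bogdan, Grzywny and Ryznar for weakly scaling unimodal L\'evy processes in bounded, exterior and halfspace-like $C^{1,1}$ open sets. The rate of decay at the boundary is found by varying the radius of a ball. Barriers, Harnack inequalities and fluctuation theory are not needed.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Motivation}

Let $p_D(t,x,y)$ be the transition density of a jump process $X$ killed at the first exit time $\tau_D$ from an open set $D\subset\Rd$, and let $p_t(x-y)$ be the density without killing. In many cases
\begin{equation}\label{eq:fact}
p_D(t,x,y)\approx \p^x(\tau_D>t)\,\p^y(\tau_D>t)\,p_t(x-y),
\end{equation}
and for smooth $D$ the survival probability $\p^x(\tau_D>t)$ can be estimated explicitly in terms of $\delta_D(x)=\dist(x,D^c)$.

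For the fractional Laplacian, explicit estimates in $C^{1,1}$ sets were proved in 2010 by Chen, Kim and Song \cite{CKS1}. Large times in unbounded sets were treated by Chen and Tokle \cite{CT}, and the form \eqref{eq:fact} is due to Bogdan, Grzywny and Ryznar \cite{BGR0}. In 2014 the latter authors \cite{BGR} obtained estimates, global in time and space, for all unimodal L\'evy processes with weak scaling. Related results and extensions are in \cite{CKS2,GKK}. Our purpose is to give a simpler proof of the main theorems of \cite{BGR}.

The factorization \eqref{eq:fact} is now understood in great generality \cite{CKSV,CS}. The hard part is the rate of decay at a curved boundary, which \cite{BGR} imports from a separate paper \cite{BGR2}. The argument there starts from the renewal function $V$ of the ladder-height process. Fluctuation theory shows that $V$ and $V'$ are harmonic on the half-line, a Harnack inequality controls $V'$, and barriers are constructed by estimating the generator on $V\circ\delta_D$. A recent preprint \cite{New}, of which we know only the announced results, proves that $V$ is log-concave and estimates mean exit times by means of a new barrier. For symbols comparable to a power, boundary regularity beyond the reach of the Harnack inequality is obtained in \cite{GR}.

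We replace this chain of arguments by estimating one quantity in two ways. Let $D$ be a ball of radius about $r$, or its complement. Let $u(x)$ be the probability of surviving in $D$ for an exponential time with mean $t=V^2(r)$. Remove from $D$ a shell of width $\delta$ near $\partial D$, and consider the resulting decrease of $\int u$. By elementary geometry it is of order $\delta r^{d-1}$. On the other hand, the lost paths are those which survive both before and after a visit to the shell. By symmetry, each of the two requirements costs one factor $u$, evaluated in the shell, so the decrease is of order $u^2\,t\,\delta r^{d-1}/V^2(\delta)$. Hence $u\approx V(\delta)/\sqrt t$. Propositions~\ref{prop:ext} and~\ref{prop:ball} make this precise. In their proofs $V^2(\delta)$ is merely the time that $X$ needs to move by $\delta$.

We now summarize the estimates. For $D$ which is $C^{1,1}$ at scale $R$, put
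\begin{equation}\label{eq:Phi}
\Phi_R(t,x)=\frac{V(\delta_D(x))}{\sqrt t\wedge V(R)}\wedge1 .
\end{equation}
If $D$ is bounded and $\lambda_1$ is its principal Dirichlet eigenvalue, then
$$
p_D(t,x,y)\approx \p^x(\tau_D>t/2)\,\p^y(\tau_D>t/2)\,p_{t\wedge V^2(R)}(x-y)
$$
and $\p^x(\tau_D>t)\approx e^{-\lambda_1t}\Phi_R(t,x)$, see Theorem~\ref{thm:bounded}. Under global scalings, \eqref{eq:fact} holds for all $t>0$ in two classes of unbounded sets. For exterior sets, if $d$ exceeds the upper scaling exponent, the survival probability is comparable to $\Phi_R(t,x)$, see Theorem~\ref{thm:exterior}. For halfspace-like sets it is comparable to $1\wedge (V(\delta_D(x))/\sqrt t)$, see Theorem~\ref{thm:half}. These are Theorems~4.5, 5.4 and 5.8 and Proposition~5.5 of \cite{BGR}, including the stated dependence of constants. We use no result of \cite{BGR}. The only estimates we quote concern the free process, and they are listed in Section~\ref{sec:free}.

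Several ideas come from earlier work. The appearance of $u^2$ under variation of the domain is the principle behind Hadamard's formula and Pohozaev's identity; see \cite{DFW,RS} for the fractional Laplacian. Those identities are proved once boundary regularity is known, whereas we use a crude finite-difference version to find the boundary rate. The geometric input for the complement of the ball is Kneser's inequality \cite{Kn}, a familiar tool in the study of the Wiener sausage \cite{HR}. Theorems~\ref{thm:upper} and~\ref{thm:lower} are of a known type \cite{CKSV,CS}, and their proofs streamline the exit decomposition of \cite{KS,CKS1,BGR0,BGR}. For large times we use the ground state argument of Davies and Simon \cite{DS} and the method of moving the starting point from \cite{CT}.

The paper is organized as follows. Section~\ref{sec:DC} contains the tools, including Lemma~\ref{lem:shell} on removing a subset from the domain. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds in bounded time. Sections~\ref{sec:bounded} and~\ref{sec:unbounded} extend them to all times. Section~\ref{sec:ex} gives examples and a remark on general isotropic processes.

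\subsection{Estimates for the free process}\label{sec:free}

Let $d\ge1$. We denote open balls by $B(x,r)$ and $B_r=B(0,r)$, and the Lebesgue measure of $A$ by $|A|$. For radial functions we write $f(x)=f(|x|)$. Let $X$ be a L\'evy process in $\Rd$ with
$$
\E e^{i\langle\xi,X_t\rangle}=e^{-t\psi(\xi)},\qquad
\psi(\xi)=\int_\Rd(1-\cos\langle\xi,x\rangle)\,\nu(x)\,dx,
$$
where the L\'evy density $\nu\not\equiv0$ is radial and nonincreasing. We assume the weak lower and upper scalings: there are $0<\la\le\ua<2$, $\theta\ge0$ and $\underline c,\overline C>0$, called the scaling characteristics, such that
\begin{equation}\label{eq:scal}
\underline c\,q^{\la}\psi(s)\le\psi(qs)\le\overline C\,q^{\ua}\psi(s),\qquad q\ge1,\ s>\theta .
\end{equation}
The scalings are \emph{global} if $\theta=0$. The density $p_t$ of $X_t$ is bounded, continuous, radial and radially nonincreasing, and $p_t(0)$ is nonincreasing in $t$.

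Let $h(r)=\int(1\wedge|z|^2/r^2)\nu(z)dz$ be Pruitt's function. We fix an increasing homeomorphism $V$ of $[0,\infty)$ such that
\begin{equation}\label{eq:Vh}
V^{-2}(r)\approx h(r)\approx\psi(1/r),\qquad r>0,
\end{equation}
with constants depending only on $d$. Here $\approx$ means that the ratio of the two sides lies between two positive constants. The second comparison is \cite[Corollary~3]{BGR1}, so one may simply take $V=h^{-1/2}$. The renewal function used in \cite{BGR} is another admissible choice \cite[Proposition~2.4]{BGR2}; this fact serves only to match the notation of \cite{BGR}. Put
$$
j(r)=r^{-d}V^{-2}(r).
$$
The function $j$ is decreasing. Since $r^2h(r)$ is nondecreasing, we have
\begin{equation}\label{eq:doub}
V(qr)\le CqV(r),\qquad j(qr)\ge cq^{-d-2}j(r),\qquad q\ge1,\ r>0,
\end{equation}
with $c,C$ depending only on $d$. We often use \eqref{eq:doub} without mention. By \eqref{eq:scal},
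\begin{equation}\label{eq:Vscal}
cq^{\la}V^2(r)\le V^2(qr)\le Cq^{\ua}V^2(r),\qquad q\ge1,\ qr<1/\theta .
\end{equation}

We quote Corollary~7 and Theorem~21 of \cite{BGR1}, rewritten by means of \eqref{eq:Vh}. First,
\begin{equation}\label{eq:up}
p_t(x)\le C(d)\,t\,j(|x|),\qquad \nu(x)\le C(d)\,j(|x|),\qquad t>0,\ x\ne0 .
\end{equation}
Second, there is $r_0\in(0,\infty]$, infinite if the scalings are global, such that
\begin{equation}\label{eq:two}
p_t(x)\approx[V^{-1}(\sqrt t)]^{-d}\wedge t\,j(|x|),\qquad |x|<r_0,\ t<V^2(r_0).
\end{equation}
Here $V^{-1}$ is the inverse function, and the constants depend only on $d$ and the scaling characteristics.

To treat local and global scalings together, we fix $L\in(0,\infty]$ and work in one of two settings.
\begin{itemize}
\item \emph{Local setting:} $L<\infty$ and $\nu(L)>0$. Constants may depend on $X$ and $L$.
\item \emph{Global setting:} $\theta=0$ and $L=\infty$. Constants depend only on $d$ and the scaling characteristics.
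\end{itemize}
The letters $c,C$ denote such constants, and any further dependence is indicated. In both settings, for finite $r\in(0,L]$ and $t=V^2(r)$,
\begin{equation}\label{eq:basic}
\nu(r)\ge c\,j(r),\qquad p_{t/4}(0)\le Cr^{-d}=C\,t\,j(r).
\end{equation}
Indeed, for small $r$, and for all $r$ in the global setting, this follows from \eqref{eq:two}, \eqref{eq:Vscal} and the vague convergence $p_s/s\to\nu$ as $s\to0$. For the remaining $r\le L<\infty$ we use $\nu(r)\ge\nu(L)>0$ and the monotonicity of $s\mapsto p_s(0)$.

\subsection{Dirichlet condition}\label{sec:DC}

An open set $D$, with $\emptyset\neq D\ne\Rd$, is $C^{1,1}$ \emph{at scale} $R$ if each $Q\in\partial D$ lies on the boundaries of two balls of radius $R$, one contained in $D$ and the other in $D^c$.

For open $D$ let $\tau_D=\inf\{s\ge0:X_s\notin D\}$. For $C^{1,1}$ sets, taking the infimum over $s>0$ gives a.s.\ the same time, by isotropy and Blumenthal's zero-one law. The heat kernel of $D$ is
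$$
p_D(t,x,y)=p_t(y-x)-\E^x[p_{t-\tau_D}(y-X_{\tau_D});\,\tau_D<t],\qquad x,y\in D,
$$
and $p_D=0$ off $D\times D$. It is symmetric, satisfies the Chapman--Kolmogorov equations, and $\int p_D(t,x,y)dy=\p^x(\tau_D>t)$. For open $U\subset D$ and $x\in U$ the strong Markov property gives
\begin{equation}\label{eq:SM}
p_D(t,x,y)=p_U(t,x,y)+\E^x[p_D(t-\tau_U,X_{\tau_U},y);\,\tau_U<t].
\end{equation}
The Ikeda--Watanabe formula \cite{IW} states that
\begin{equation}\label{eq:IW}
\p^x(\tau_U\in ds,\,X_{\tau_U}\in dw)=\Big(\int_Up_U(s,x,z)\nu(w-z)dz\Big)ds\,dw,\qquad w\notin\overline U .
\end{equation}
Hence, for disjoint open sets $U,W\subset D$ and $x\in U$, $y\in W$,
\begin{equation}\label{eq:jump}
p_D(t,x,y)\ge\int_0^t\!\int_U\!\int_Wp_U(s,x,z)\,\nu(w-z)\,p_W(t-s,w,y)\,dw\,dz\,ds .
\end{equation}

We shall twice use the cone $K(z)=\{v:-\langle v,z\rangle\ge|v||z|/2\}$. It carries at least a fraction $\beta=\beta(d)>0$ of the mass of every finite isotropic measure, and
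\begin{equation}\label{eq:cone}
|z+v|^2\le|z|^2+|v|^2-|z||v|\le(|z|\vee|v|)^2,\qquad v\in K(z).
\end{equation}

The next two lemmas are known; compare \cite{Pr}, \cite[Section~2]{BGR2} and \cite[Lemma~1.11]{BGR}. We include their proofs.

\begin{lem}\label{lem:pruitt}
There are $C_1=C_1(d)$ and $c=c(d)\in(0,1)$ such that for every ball $B=B(x,\rho)$, every bounded stopping time $\sigma$ and every $t>0$,
\begin{align}
\p^x(\tau_B\le\sigma)&\le C_1V^{-2}(\rho)\,\E^x(\tau_B\wedge\sigma),\label{eq:pruitt}\\
\p^x(\tau_B>t)&\ge c^{\,1+t/V^2(\rho)}.\label{eq:stay}
\end{align}
\end{lem}

\begin{proof}
Let $x=0$. Fix $f\in C_c^\infty(B_1)$ with $0\le f\le1=f(0)$, and let $g=f(\cdot/\rho)$. The generator applied to $g$ is $\frac12\int[g(z+w)+g(z-w)-2g(z)]\nu(w)dw$, which is at most $C(d)h(\rho)$ in absolute value. By Dynkin's formula,
$$
\p^0(\tau_B\le\sigma)\le\E^0[1-g(X_{\tau_B\wedge\sigma})]\le C(d)h(\rho)\,\E^0(\tau_B\wedge\sigma).
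$$
This is \eqref{eq:pruitt}. In particular, $\p^0(\tau_{B_{\rho/2}}>s)\ge1/2$ for $s=V^2(\rho/2)/(2C_1)$. By isotropy, $\p^0(\tau_{B_{\rho/2}}>s,\,X_s\in K(z))\ge\beta/2$ for every $z$. So by \eqref{eq:cone}, with probability at least $\beta/2$, the process started at $z\in B_{\rho/2}$ stays in $B_\rho$ during $[0,s]$ and is in $B_{\rho/2}$ at time $s$. Repeating this $\lceil t/s\rceil$ times gives \eqref{eq:stay}.
\end{proof}

\begin{lem}\label{lem:free}
If $r\le L$, $t=V^2(r)$, $t/2\le s\le t$ and $|x|\le L$, then $p_s(x)\approx t\,j(r+|x|)$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:up} and \eqref{eq:basic}. For the lower bound we may assume $|x|\ge r$, by radial monotonicity. Apply \eqref{eq:jump} to $D=\Rd$, $U=B(0,|x|/2)$ and $W=B(x,|x|/2)$. Restrict the integral to $z\in K(-x)$ and $w-x\in K(x-z)$. Then $|w-z|\le|x|$, by two uses of \eqref{eq:cone}. The process started at the center of a ball and killed on leaving it has an isotropic law, so
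$$
p_s(x)\ge\beta^2s\,\nu(x)\,[\p^0(\tau_U>s)]^2\ge c\,t\,j(|x|),
$$
by \eqref{eq:basic} and \eqref{eq:stay}.
\end{proof}

It is convenient to average the survival probability in time. Let
$$
m_D(t,x)=t^{-1}\E^x(\tau_D\wedge t).
$$
Then $\p^x(\tau_D>t)\le m_D(t,x)\le1$. As $t$ grows, $m_D(t,x)$ does not increase and $t\,m_D(t,x)$ does not decrease. By \eqref{eq:stay},
\begin{equation}\label{eq:deep}
m_D(V^2(r),x)\ge c(d)\qquad\text{if }\delta_D(x)\ge r/6 .
\end{equation}
For fixed $t>0$ let $T$ be exponential with mean $t$ and independent of $X$, and put
$$
u_D(x)=\p^x(\tau_D>T)=\E^x(1-e^{-\tau_D/t}).
$$
Clearly $m_D(t,x)/2\le u_D(x)\le m_D(t,x)$. The function $u_D$ increases with $D$, and $u_D(x)$ does not change if an isometry is applied to both $D$ and $x$.

The following lemma takes the place of barriers.

\begin{lem}\label{lem:shell}
Let $A\subset D$, where $D$ and $D\setminus A$ are open. Let $\sigma=\tau_{D\setminus A}$ and
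$$
N=\int_\Rd\p^x(\sigma\le T,\ \sigma<\tau_D)\,dx,\qquad
\kappa=\inf_{z\in A}\int_{\overline D^{\,c}}\nu(w-z)\,dw .
$$
Then
\begin{gather}
N\inf_Au_D\le\int_\Rd(u_D-u_{D\setminus A})\le N\sup_Au_D,\label{eq:s1}\\
N\ge\kappa\,t\int_Au_D,\label{eq:s2}\\
N\le\frac{C(d)\,t}{V^2(\varepsilon)}\int_{A+B_\varepsilon}u_{D+B_\varepsilon}\qquad\text{if }0<V^2(\varepsilon)\le t.\label{eq:s3}
\end{gather}
\end{lem}

\begin{proof}
On the event $E=\{\sigma\le T,\ \sigma<\tau_D\}$ we have $X_\sigma\in A$. By the strong Markov property and the lack of memory of $T$,
$$
u_D(x)-u_{D\setminus A}(x)=\p^x(\sigma\le T<\tau_D)=\E^x[u_D(X_\sigma);E].
$$
Integration gives \eqref{eq:s1}. Next, for open $U$ and Borel $F$, the symmetry of $p_U$ yields
\begin{equation}\label{eq:occ}
\int_\Rd\E^x\Big[\int_0^{\tau_U\wedge T}\ind_F(X_s)ds\Big]dx
=\int_F\int_0^\infty e^{-s/t}\,\p^z(\tau_U>s)\,ds\,dz=t\int_Fu_U .
\end{equation}

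Take $U=D$ and $F=A$. The process visits $A$ before $\tau_D\wedge T$ only on $E$, and not before $\sigma$. The measure in \eqref{eq:IW} has mass at most one, so $\kappa\,\E^z\int_0^{\tau_D}\ind_A(X_s)ds\le1$ for all $z\in D$. Thus $\kappa$ times the expectation in \eqref{eq:occ} is at most $\p^x(E)$, and \eqref{eq:s2} follows.

Now take $U=D+B_\varepsilon$ and $F=A+B_\varepsilon$. On $E$ the process stays in $U$ up to time $\sigma$, and $B(X_\sigma,\varepsilon)\subset F\subset U$. So the expectation in \eqref{eq:occ} is at least $\p^x(E)\,\E^0(\tau_{B_\varepsilon}\wedge T)$. Since $V^2(\varepsilon)\le t$, \eqref{eq:stay} gives $\E^0(\tau_{B_\varepsilon}\wedge T)\ge c(d)V^2(\varepsilon)$. This proves \eqref{eq:s3}.
\end{proof}

\section{Upper bound}\label{sec:upper}

Kneser's inequality \cite{Kn} says that for bounded $\Gamma\subset\Rd$,
\begin{equation}\label{eq:kneser}
|\Gamma+B_{q\rho}|\le q^d\,|\Gamma+B_\rho|,\qquad q\ge1,\ \rho>0 .
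\end{equation}
We recall a proof. If $\Gamma=\{x_1,\dots,x_n\}$, let $Z_i$ be the set of points for which $x_i$ is a nearest point of $\Gamma$. Then $|\Gamma+B_\rho|=\sum_i|Z_i\cap B(x_i,\rho)|$. Since $Z_i$ is convex, the homothety with center $x_i$ and ratio $1/q$ maps $Z_i\cap B(x_i,q\rho)$ into $Z_i\cap B(x_i,\rho)$. This gives \eqref{eq:kneser} for finite $\Gamma$. In general, take increasing finite subsets of $\Gamma$ with dense union.

We first treat the complement of a ball.

\begin{prop}\label{prop:ext}
If $r\le L$, $t=V^2(r)$ and $|x|=r+\delta>r$, then
$$
m_{\oB_r^{\,c}}(t,x)\le C\,V(\delta)/\sqrt t .
$$
\end{prop}

\begin{proof}
Since $m\le 1$, we may assume $\delta\le r/4$. Let $u=u_{\oB_r^{\,c}}(x)$, $\rho=r/2$ and
$$
D=\oB_\rho^{\,c},\qquad A=\{z:\rho+\delta\le|z|\le\rho+2\delta\}.
$$
If $z\in A$ lies on the ray from $0$ through $x$, then $|x-z|\le r/2$, so $\oB_\rho+x-z\subset\oB_r$. By translation and isotropy, $u_D\ge u$ on $A$. For $z\in A$ the set $B_\rho\cap B(z,4\delta)$ contains a ball of radius $\delta$, so $\kappa\ge|B_\delta|\nu(4\delta)\ge cV^{-2}(\delta)$ by \eqref{eq:basic}. Now \eqref{eq:s1} and \eqref{eq:s2} give
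\begin{equation}\label{eq:e1}
\int(u_D-u_{D\setminus A})\ge\kappa\,t\,u^2|A|\ge c\,\frac{t\,u^2}{V^2(\delta)}\,\delta r^{d-1}.
\end{equation}

To bound this integral from above, let $\Gamma=\{-X_s:0\le s\le T\}$ and
$$
G(a)=\int(1-u_{\oB_a^{\,c}})=\E^0|\Gamma+\oB_a|=\E^0|\Gamma+B_a|,\qquad a>0.
$$
The second equality is Fubini's theorem. The third holds because $|\Gamma+B_a|$ is continuous in $a$, by \eqref{eq:kneser}. Note that $G(\rho)$ is the number $N$ of Lemma~\ref{lem:shell} for the subset $\oB_\rho$ of the domain $\Rd$. Hence \eqref{eq:s3} with $\varepsilon=r$ gives $G(\rho)\le Cr^d$. Since $D\setminus A\supset\oB_{\rho+2\delta}^{\,c}$, we get from \eqref{eq:kneser} that
$$
\int(u_D-u_{D\setminus A})\le G(\rho+2\delta)-G(\rho)\le\big[(1+2\delta/\rho)^d-1\big]G(\rho)\le C\delta r^{d-1}.
$$
Comparing with \eqref{eq:e1} we obtain $u^2\le CV^2(\delta)/t$.
\end{proof}

The upper bound for the heat kernel requires no regularity of $D$.

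\begin{thm}\label{thm:upper}
If $D$ is open, $\diam D\le L$, $r\le L$ and $t=V^2(r)$, then
$$
p_D(t,x,y)\le C\,m_D(t,x)\,m_D(t,y)\,p_t(x-y),\qquad x,y\in D .
$$
\end{thm}

\begin{proof}
Let $\rho=|x-y|$. It suffices to prove
\begin{equation}\label{eq:oneside}
p_D(t/2,x,y)\le C\,m_D(t,x)\,t\,j(r+\rho).
\end{equation}
Indeed, by Lemma~\ref{lem:free} the right-hand side is at most $Cm_D(t,x)p_{t/2}(x-y)$. Symmetry and the Chapman--Kolmogorov equations then give
$$
p_D(t,x,y)\le Cm_D(t,x)m_D(t,y)\int_\Rd p_{t/2}(x-z)p_{t/2}(z-y)dz,
$$
and the integral equals $p_t(x-y)$.

If $\rho\le r$, then \eqref{eq:oneside} follows from \eqref{eq:basic}, because
$$
p_D(t/2,x,y)\le\p^x(\tau_D>t/4)\,p_{t/4}(0)\le4m_D(t,x)\,p_{t/4}(0).
$$
If $\rho>r$, we use \eqref{eq:SM} at time $t/2$ with $U=D\cap B(x,\rho/4)$. The first term vanishes, and only $X_{\tau_U}\in D$ contributes to the second. By \eqref{eq:IW}, the contribution of $X_{\tau_U}\in B(y,\rho/2)$ is at most
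$$
\nu(\rho/4)\int_0^{t/2}\p^x(\tau_U>s)\,ds\le C\,j(\rho)\,t\,m_D(t,x).
$$
By \eqref{eq:up} and \eqref{eq:pruitt}, the contribution of $X_{\tau_U}\in D\setminus B(y,\rho/2)$ is at most
$$
Ct\,j(\rho/2)\,\p^x(\tau_{B(x,\rho/4)}\le\tau_D\wedge t)\le Ct\,j(\rho)\,\frac{t\,m_D(t,x)}{V^2(\rho)} .
$$
Since $t\le V^2(\rho)$, this proves \eqref{eq:oneside}.
\end{proof}

\section{Lower bound}\label{sec:lower}

For the ball we reverse the inequalities in the proof of Proposition~\ref{prop:ext}.

\begin{prop}\label{prop:ball}
If $r>0$, $t=V^2(r)$ and $|x|=r-\delta<r$, then
$$
m_{B_r}(t,x)\ge c(d)\,V(\delta)/\sqrt t .
$$
\end{prop}

\begin{proof}
All constants in this proof depend only on $d$. By \eqref{eq:deep} we may assume $\delta\le r/4$. Let $u=u_{B_r}(x)$, $\rho=r/2$, $\varepsilon=\delta/3$ and
$$
D=B_\rho,\qquad A=B_\rho\setminus B_{\rho-\varepsilon}.
$$
Let $z\in A+B_\varepsilon$ lie on the ray from $0$ through $x$. Then $\rho-2\varepsilon<|z|<|x|$, so $|x-z|<r-\rho-\varepsilon$ and $B_{\rho+\varepsilon}+x-z\subset B_r$. By translation and isotropy, $u_D\le u_{D+B_\varepsilon}\le u$ on $A+B_\varepsilon$. Now \eqref{eq:s1} and \eqref{eq:s3} give
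\begin{equation}\label{eq:b1}
\int(u_{B_\rho}-u_{B_{\rho-\varepsilon}})\le C\,\frac{t\,u^2}{V^2(\varepsilon)}\,\varepsilon r^{d-1}.
\end{equation}

To bound this integral from below, let $q=\rho/(\rho-\varepsilon)$. For $z\in B_{\rho-\varepsilon}$ we have $B_{\rho-\varepsilon}+(q-1)z\subset B_\rho$, hence $u_{B_\rho}(qz)\ge u_{B_{\rho-\varepsilon}}(z)$. Integrating in $z$ we get $\int u_{B_\rho}\ge q^d\int u_{B_{\rho-\varepsilon}}$. By \eqref{eq:deep}, $u_{B_{\rho-\varepsilon}}\ge c$ on $B_{r/4}$. Therefore
$$
\int(u_{B_\rho}-u_{B_{\rho-\varepsilon}})\ge(q^d-1)\int u_{B_{\rho-\varepsilon}}\ge c\,\varepsilon r^{d-1}.
$$
Comparing with \eqref{eq:b1} we obtain $u^2\ge cV^2(\varepsilon)/t$, and $V(\varepsilon)\approx V(\delta)$.
\end{proof}

The lower bound for the heat kernel comes from paths which jump into a ball inside $D$ and then jump out of it. No separate near-diagonal estimate is needed.

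\begin{thm}\label{thm:lower}
Let $D$ be open, $\diam D\le L$, $t=V^2(r)$ and $\Lambda\ge1$. Suppose that $x\in D$, $B(z_0,r)\subset D$ and $|x-z_0|\le\Lambda r$. Then
\begin{align}
p_D(t,x,y)&\ge c\,\Lambda^{-2d-4}\,m_D(t,x)\,m_D(t,y)\,p_t(x-y),\qquad y\in D,\label{eq:low}\\
\p^x(\tau_D>t)&\ge c\,\Lambda^{-3d-6}\,m_D(t,x).\label{eq:lowS}
\end{align}
\end{thm}

\begin{proof}
Fix a unit vector $e$. Each of the balls $B(x,3r/8)$ and $B(y,3r/8)$ contains at most one of the three points $z_0$, $z_0\pm\frac34re$. Let $z$ be one of these points lying in neither ball, and let $W=B(z,r/8)\subset D$.

Let $v\in\{x,y\}$, $B=B(v,r/8)$ and $U=D\cap B$. By \eqref{eq:pruitt},
$$
t\,m_D(t,v)\le\E^v(\tau_U\wedge t)+t\,\p^v(\tau_B\le\tau_D\wedge t)\le C\,\E^v(\tau_U\wedge t).
$$
The sets $U$ and $W$ are disjoint. The distance between a point of $U$ and a point of $W$ is at most $L$ and at most $r+|v-z_0|$. For $w\in B(z,r/16)$ we have $\p^w(\tau_W>t)\ge c$, by \eqref{eq:stay}. For such $w$, \eqref{eq:jump} and \eqref{eq:basic} give
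$$
p_D(t/2,v,w)\ge c\,j(r+|v-z_0|)\,\E^v\big(\tau_U\wedge\tfrac t2\big)\ge c\,t\,j(r+|v-z_0|)\,m_D(t,v).
$$
We multiply the bounds for $v=x$ and $v=y$ and integrate over $w\in B(z,r/16)$:
$$
p_D(t,x,y)\ge c\,r^d\,t^2\,j(2\Lambda r)\,j\big(2\Lambda(r+|x-y|)\big)\,m_D(t,x)\,m_D(t,y).
$$
Since $r^d\,t\,j(r)=1$, \eqref{eq:low} follows from \eqref{eq:doub} and Lemma~\ref{lem:free}. For $y\in B(z_0,r/2)$ we have $m_D(t,y)\ge c$ and $p_t(x-y)\ge c\Lambda^{-d-2}r^{-d}$. Integrating \eqref{eq:low} over these $y$ gives \eqref{eq:lowS}.
\end{proof}

\begin{cor}\label{cor:short}
Let $D$ be $C^{1,1}$ at scale $R$ and $\diam D\le L$. For $0<t\le V^2(R)$ and $x,y\in D$,
$$
\p^x(\tau_D>t)\approx m_D(t,x)\approx\frac{V(\delta_D(x))}{\sqrt t}\wedge1=\Phi_R(t,x)
$$
and
$$
p_D(t,x,y)\approx\Phi_R(t,x)\,\Phi_R(t,y)\,p_t(x-y).
$$
\end{cor}

\begin{proof}
Write $t=V^2(r)$ with $r\le R$, and let $\delta=\delta_D(x)$. If $\delta\ge r$, then $m_D(t,x)\approx1$ by \eqref{eq:deep}, and we put $z_0=x$. Otherwise take $Q\in\partial D$ with $|x-Q|=\delta$, and balls $B(z_0,r)\subset D$ and $B(z_1,r)\subset D^c$ with $Q$ on their boundaries. Both $B(x,\delta)$ and $B(z_0,r)$ are externally tangent to $B(z_1,r)$ at $Q$. Hence $|x-z_0|=r-\delta$ and $|x-z_1|=r+\delta$. Propositions~\ref{prop:ext} and~\ref{prop:ball} and monotonicity in the domain give $m_D(t,x)\approx V(\delta)/\sqrt t$. In both cases we conclude by Theorem~\ref{thm:upper} and Theorem~\ref{thm:lower} with $\Lambda=1$.
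\end{proof}

\section{Global estimates for bounded $C^{1,1}$ sets}\label{sec:bounded}

In the three theorems that follow, both sides of each estimate vanish if one of the points involved is outside $D$. In the proofs we therefore take $x,y\in D$.

If $D$ is bounded, the operators $P_t^Df(x)=\int p_D(t,x,y)f(y)dy$ on $L^2(D)$ are self-adjoint, Hilbert--Schmidt and positivity preserving. So their largest eigenvalue $e^{-\lambda_1t}$, where $\lambda_1\ge0$, has a nonzero eigenfunction $\phi\ge0$. We choose $\phi$ so that $P_t^D\phi=e^{-\lambda_1t}\phi$ pointwise for all $t>0$.

\begin{thm}\label{thm:bounded}
Let $\psi$ satisfy \eqref{eq:scal}. Let $D$ be bounded and $C^{1,1}$ at scale $R$, and let $\nu(\diam D)>0$. Then for all $t>0$ and $x,y\in\Rd$,
$$
p_D(t,x,y)\approx\p^x(\tau_D>t/2)\,\p^y(\tau_D>t/2)\,p_{t\wedge V^2(R)}(x-y)
$$
and
$$
\p^x(\tau_D>t)\approx e^{-\lambda_1t}\Big(\frac{V(\delta_D(x))}{\sqrt t\wedge V(R)}\wedge1\Big).
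$$
The constants depend only on $X$, $R$ and $\diam D$. If the scalings are global, they depend only on $d$, $\diam D/R$ and the scaling characteristics.
\end{thm}

\begin{proof}
Take $L=\infty$ if the scalings are global, and $L=\diam D$ otherwise. In this proof constants may also depend on $\diam D/R$. Let $t_0=V^2(R)$ and $f=\Phi_R(t_0,\cdot)$. By Lemma~\ref{lem:free}, $p_{t_0}(x-y)\approx R^{-d}$ on $D\times D$. So Corollary~\ref{cor:short} gives
\begin{equation}\label{eq:rank}
p_D(t_0,x,y)\approx R^{-d}f(x)f(y).
\end{equation}
Thus $\phi=e^{\lambda_1t_0}P^D_{t_0}\phi\approx af$, where $a=e^{\lambda_1t_0}R^{-d}\int f\phi$ is a positive number. Applying $P_s^D$ and dividing by $a$ we get
\begin{equation}\label{eq:Pf}
P_s^Df\approx e^{-\lambda_1s}f,\qquad s\ge0 .
\end{equation}
We have $f\le1$, and $f\ge c$ on a ball of radius $R/2$. Hence $\int f\approx\int f^2\approx R^d$, and \eqref{eq:rank} yields $P^D_{t_0}f\approx f$. By \eqref{eq:Pf}, $e^{-\lambda_1t_0}\approx1$. For $t\ge t_0$ we conclude that
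$$
p_D(t,x,y)\approx R^{-d}f(y)\,P^D_{t-t_0}f(x)\approx e^{-\lambda_1t}R^{-d}f(x)f(y).
$$
Integration in $y$ gives $\p^x(\tau_D>t)\approx e^{-\lambda_1t}f(x)$. For $t\le t_0$ we have $e^{-\lambda_1t}\approx1$, and Corollary~\ref{cor:short} applies. So for all $t>0$ we have $\p^x(\tau_D>t)\approx e^{-\lambda_1t}\Phi_R(t,x)$ and
$$
p_D(t,x,y)\approx e^{-\lambda_1t}\,\Phi_R(t,x)\,\Phi_R(t,y)\,p_{t\wedge t_0}(x-y).
$$
Since $\Phi_R(t/2,\cdot)\approx\Phi_R(t,\cdot)$, the proof is complete.
\end{proof}

\section{Unbounded sets}\label{sec:unbounded}

This section is in the global setting. The following lemma is a form of the method of Chen and Tokle \cite{CT}. Thanks to Theorems~\ref{thm:upper} and~\ref{thm:lower}, we need it only for survival probabilities.

\begin{lem}\label{lem:move}
Let $t_0=V^2(r)$ and $\Lambda\ge1$. Suppose that each point of the open set $D$ is within distance $\Lambda r$ of the center of a ball of radius $r$ contained in $D$. If $x\in D$, $|x-x'|\le\Lambda r$ and $\delta_D(x')\ge r$, then
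$$
\p^x(\tau_D>t)\approx m_D(t_0,x)\,\p^{x'}(\tau_D>t),\qquad t\ge t_0,
$$
with constants depending also on $\Lambda$.
\end{lem}

\begin{proof}
We have $m_D(t_0,x')\approx1$ by \eqref{eq:deep}, and $p_{t_0}(x-z)\approx p_{t_0}(x'-z)$ by Lemma~\ref{lem:free}. So Theorems~\ref{thm:upper} and~\ref{thm:lower} give $p_D(t_0,x,z)\approx m_D(t_0,x)\,p_D(t_0,x',z)$ for $z\in D$. Integrate this against $\p^z(\tau_D>t-t_0)\,dz$.
\end{proof}

\begin{thm}\label{thm:exterior}
Let the scalings be global and $d>\ua$. Let $D$ be $C^{1,1}$ at scale $R_1$ and $D^c\subset\oB_{R_2}$. Write $\Phi=\Phi_{R_1}$. Then for all $t>0$ and $x,y\in\Rd$,
$$
c\Big(\frac{R_1}{R_2}\Big)^{2d+4}\Phi(t,x)\Phi(t,y)p_t(x-y)\le p_D(t,x,y)\le C\,\Phi(t,x)\Phi(t,y)p_t(x-y)
$$
and
$$
c\Big(\frac{R_1}{R_2}\Big)^2\Phi(t,x)\le\p^x(\tau_D>t)\le C\,\Phi(t,x),
$$
where $c$ and $C$ depend only on $d$ and the scaling characteristics. In particular, \eqref{eq:fact} holds with constants depending also on $R_2/R_1$.
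\end{thm}

\begin{proof}
Let $t_i=V^2(R_i)$, and note that $R_1\le R_2$. By Corollary~\ref{cor:short},
$$
\p^x(\tau_D>t)\le m_D(t,x)\le m_D(t\wedge t_1,x)\approx\Phi(t,x).
$$
This and Theorem~\ref{thm:upper} give the upper bounds. The lower bounds for $t\le t_1$ are in Corollary~\ref{cor:short}. So let $t=V^2(r)$ with $r>R_1$.

Let $M\ge3$, $|x'|\ge MR_2$ and $\rho=(M-2)R_2$. After entering $\oB_{R_2}$, the process spends in $B_{2R_2}$ an expected time of at least $ct_2$, by \eqref{eq:stay}. Therefore
$$
\p^{x'}(\tau_D<\infty)\le\frac{CR_2^d}{t_2}\int_0^\infty p_s(\rho)\,ds
\le\frac{CR_2^d}{t_2}\sum_{k=0}^\infty\frac{V^2(2^k\rho)}{(2^k\rho)^d}\le C(M-2)^{\ua-d}.
$$
Here we split the integral at the points $V^2(2^k\rho)$, used \eqref{eq:up} on the first interval and \eqref{eq:basic} on the others, and summed by \eqref{eq:Vscal}. Fix $M$, depending only on $d$ and the scaling characteristics, so that the right-hand side is at most $1/2$.

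For $x\in D$ let $e$ be a unit vector with $x=|x|e$. Then
\begin{equation}\label{eq:balls}
B(x+(R_2+s)e,\,s)\subset D,\qquad s>0.
\end{equation}
So Lemma~\ref{lem:move} applies with radius $R_2$, $\Lambda=M$ and $x'=x+MR_2e$. It gives
$$
\p^x(\tau_D>t)\ge\p^x(\tau_D>t\vee t_2)\ge c\,m_D(t_2,x).
$$
Since $s\,m_D(s,x)$ is nondecreasing in $s$, we also have
$$
m_D(V^2(a),x)\ge\frac{t_1}{V^2(a)}\,m_D(t_1,x)\ge c\Big(\frac{R_1}{a}\Big)^2\Phi(t,x),\qquad a\ge R_1 .
$$
Taking $a=R_2$ proves the lower bound for the survival probability. Now let $a=r\wedge R_2$. The last two displays show that $m_D(t,x)\ge c(R_1/a)^2\Phi(t,x)$ for all $x\in D$. By \eqref{eq:balls}, Theorem~\ref{thm:lower} applies with $\Lambda=2R_2/a$, and so
$$
p_D(t,x,y)\ge c\Big(\frac a{R_2}\Big)^{2d+4}\Big(\frac{R_1}a\Big)^4\Phi(t,x)\Phi(t,y)p_t(x-y).
$$
As $a\ge R_1$, the result follows.
\end{proof}

Finally, let $\Hs_a=\{x\in\Rd:x_d>a\}$ and $e_d=(0,\dots,0,1)$.

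\begin{thm}\label{thm:half}
Let the scalings be global. Let $D$ be $C^{1,1}$ at scale $R$ and $\Hs_a\subset D\subset\Hs_b$. Then for all $t>0$ and $x,y\in\Rd$,
$$
p_D(t,x,y)\approx\p^x(\tau_D>t)\,\p^y(\tau_D>t)\,p_t(x-y),\qquad
\p^x(\tau_D>t)\approx\frac{V(\delta_D(x))}{\sqrt t}\wedge1 .
$$
The constants depend only on $d$, $(a-b)/R$ and the scaling characteristics.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:short} we may assume $t\ge V^2(R)$. Let $\Lambda=1+(a-b)/R$. For $x\in D$ and $r\ge R$ the ball $B(x+(a-b+r)e_d,\,r)$ lies in $D$, and its center is within distance $\Lambda r$ of $x$. So Theorems~\ref{thm:upper} and~\ref{thm:lower} give the first comparison.

Let $\delta=\delta_D(x)$ and $x'=x+\Lambda Re_d$. Since $x_d-a\le\delta\le x_d-b$, we have
$$
\delta+R\le\delta_{\Hs_a}(x')\le\delta_{\Hs_b}(x')\le2\Lambda(\delta+R).
$$
A halfspace is $C^{1,1}$ at every scale, so Corollary~\ref{cor:short} applies to it for all $t>0$. As $\tau_{\Hs_a}\le\tau_D\le\tau_{\Hs_b}$, we obtain $\p^{x'}(\tau_D>t)\approx1\wedge(V(\delta+R)/\sqrt t)$. By Lemma~\ref{lem:move} with radius $R$, and Corollary~\ref{cor:short},
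$$
\p^x(\tau_D>t)\approx\Big(\frac{V(\delta)}{V(R)}\wedge1\Big)\Big(\frac{V(\delta+R)}{\sqrt t}\wedge1\Big)\approx\frac{V(\delta)}{\sqrt t}\wedge1 .
$$
The last step uses $V(\delta+R)\approx V(\delta\vee R)$ and $\sqrt t\ge V(R)$.
\end{proof}

\section{Examples}\label{sec:ex}

We illustrate the two settings by processes considered in \cite[Section~6]{BGR}.

\begin{exmp}
Let $0<\alpha<2$ and $\nu(x)=|x|^{-d-\alpha}\ind_{\{|x|\le1\}}$. Then $V(r)\approx r^{\alpha/2}\vee r$, so the upper scaling is only local. Theorem~\ref{thm:bounded} covers all $C^{1,1}$ sets of diameter at most $1$, whether connected or not.
\end{exmp}

\begin{exmp}
Let $\psi(\xi)=|\xi|^{\alpha_1}+|\xi|^{\alpha_2}$ with $0<\alpha_1\le\alpha_2<2$. The scalings are global and $V(r)\approx r^{\alpha_1/2}\wedge r^{\alpha_2/2}$. Theorems~\ref{thm:bounded} and~\ref{thm:half} apply in all dimensions, and Theorem~\ref{thm:exterior} applies if $d>\alpha_2$.
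\end{exmp}

\begin{rem}
Proposition~\ref{prop:ball} uses neither unimodality nor scaling. Let $X$ be any nonconstant isotropic L\'evy process. If $\psi$ has a Gaussian term $\gamma|\xi|^2$, add $\gamma d/r^2$ to $h(r)$, and let $V=h^{-1/2}$. The proofs of Lemma~\ref{lem:pruitt}, \eqref{eq:s1} and \eqref{eq:s3} remain valid. Indeed, the Gaussian term of the generator also contributes at most $C(d)h(\rho)$ in Lemma~\ref{lem:pruitt}, and \eqref{eq:occ} needs only the symmetry of the killed semigroup \cite[Chapter~II]{Be}. Since $\E^x\tau_{B_r}\ge t\,m_{B_r}(t,x)$, we obtain
$$
\E^x\tau_{B_r}\ge\frac{c(d)}{\sqrt{h(r)\,h(r-|x|)}},\qquad |x|<r .
$$
That the constant here depends only on the dimension was conjectured in the introduction of \cite{BGR2}.
\end{rem}

\end{document}
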